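\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{rem}[df]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{d}}

\title{Strict sub-solutions from the antisymmetric part of the discrete
Ma\~n\'e potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Zavidovique in discrete weak KAM theory,
under their original non-compact hypotheses. The first provides a continuous
critical sub-solution which is strict wherever some critical sub-solution is.
We write such a function explicitly, as an average of the antisymmetric part of
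the Ma\~n\'e potential. The second describes the Aubry set through the
continuity of this potential. We obtain it by comparing cheapest chains with
cheapest chains having at least one step.
\end{abstract}

\section*{Introduction}

Weak KAM theory studies the minimizing orbits of a Lagrangian system through the
sub-solutions of a Hamilton--Jacobi equation. Fathi and Siconolfi \cite{FS04}
showed that the Aubry set is the only obstruction to making a critical
sub-solution strict, and that this set can be read from the regularity of
Ma\~n\'e's potential \cite{Man}. In the discrete theory (see \cite{BB}, and
\cite{Z23} for an introduction), a cost function plays the role of the action.
The discrete counterparts of these two results are due to Zavidovique
\cite{Z12}. The purpose of this note is to prove them more simply.

We keep the hypotheses of \cite{Z12}. The space $(X,\dist)$ is a nonempty metric
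space whose closed balls are compact. It is a \emph{$B$-length space at scale
$K$}: any two points $x,y$ are joined by a finite chain of points with steps of
length at most $K$ and total length at most $B\dist(x,y)$. The cost
$c:X^2\to\R$ is continuous and has two properties:
\begin{enumerate}
\item \textbf{Uniform super-linearity}: each $k\geqslant0$ admits a constant
$C(k)$ with $c\geqslant k\dist-C(k)$ on $X^2$;
\item \textbf{Uniform boundedness}: each $R$ admits a constant $A(R)$ with
$c\leqslant A(R)$ on $\{\dist\leqslant R\}$.
\end{enumerate}
An \emph{$\alpha$-sub-solution} is a function $u:X\to\R$, possibly
discontinuous, with $u(y)-u(x)\leqslant c(x,y)+\alpha$ for all $x,y$. The least
$\alpha$ for which there is one is written $\alpha[0]$, and
$\alpha[0]$-sub-solutions are called \emph{critical}. The first section
establishes \cite[Theorem 0.1]{Z12}:

\begin{Th}\label{strict}
Some continuous critical sub-solution $u_1$ satisfies
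$$u_1(y)-u_1(x)<c(x,y)+\alpha[0]$$
at every pair $(x,y)$ where at least one critical sub-solution, continuous or
not, satisfies this strict inequality.
\end{Th}

That section ends with the refinement \cite[Theorem 1.13]{Z12}, which concerns
the Aubry set of a given sub-solution. The second section establishes
\cite[Theorem 0.2]{Z12}. The projected Aubry set $\A$ and weak KAM solutions are
defined in Section~\ref{s1}.

\begin{Th}\label{mane}
There is a function $\varphi:X^2\to\R$ such that, with
$\varphi_x=\varphi(x,\cdot)$:
\begin{enumerate}
\item[(1)] $\varphi$ vanishes on the diagonal;
\item[(2)] the critical sub-solutions are exactly the functions $u$ with
$u(y)-u(x)\leqslant\varphi(x,y)$ for all $x,y$;
\item[(3)] each $\varphi_x$ is a critical sub-solution;
\item[(4)] for non-isolated $x$, continuity of $\varphi_x$ at $x$ is equivalent
to $x\in\A$;
\item[(5)] for non-isolated $x$, continuity of $\varphi_x$ at $x$ is equivalent
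to $\varphi_x$ being a negative weak KAM solution.
\end{enumerate}
\end{Th}

The proof of Theorem \ref{strict} in \cite{Z12} averages a dense sequence in the
space of continuous sub-solutions, averages all the Lax--Oleinik iterates of the
result, and finds calibrated sequences by diagonal extraction. There are later
versions by Bernard and Zavidovique on manifolds
\cite[Lemmas 2.2, 2.3 and 6.2]{BZ} and by Zavidovique on compact spaces
\cite[Section 1.4]{Z23}. Both still have two stages: a dense sequence of
functions deals with continuous sub-solutions, and a separate argument deals
with discontinuous ones. In \cite{Z12}, Theorem \ref{mane} is then derived from
the existence of strict sub-solutions and Perron-type perturbations.

Here $u_1$ is given by one formula, \eqref{formula}, and one inequality compares
it with all sub-solutions at once. Theorem \ref{mane} is proved without strict
sub-solutions. Neither proof uses the weak KAM theorem, separability of a
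function space, or a diagonal extraction. The only analysis needed is a standard
estimate, proved in the appendix; no result is imported from the papers cited.

Several ingredients are borrowed. The two potentials used below, and the
relation between them, appear in \cite[Section 2]{Z12}, where this relation comes
after the main theorems. For finite $X$, averaging the functions $\varphi_z$ is
known to give a strict sub-solution: this is a theorem of Sergeev, Schneider and
Butkovi\v c on Kleene stars \cite[Theorem 3.3]{SSB}, and it is the closest
relative of our formula. Countable sums built from potentials also occur for
Hamilton--Jacobi equations \cite{FS05} and for Lyapunov functions \cite{Pa}. In
the present setting the obstacle is that $\varphi_z$ may jump at $z$. Our
observation is that the jump cancels in $\varphi(z,\cdot)-\varphi(\cdot,z)$, and
that this difference still detects strictness.

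\section{On strict sub-solutions}\label{s1}

A \emph{chain} from $x$ to $y$ with $n\geqslant0$ steps is a sequence
$x=x_0,\dots,x_n=y$. Its \emph{cost} is $\sum_{i<n}c(x_i,x_{i+1})$, and it is
\emph{closed} if $x=y$. Let $-a$ be the infimum of the cost per step of closed
chains with $n\geqslant1$. It is finite because $c\geqslant-C(0)$. Summing along
closed chains shows that there is no $\alpha$-sub-solution for $\alpha<a$.

\emph{From now on we replace $c$ by $c+a$.} The hypotheses still hold, and
closed chains now have non-negative cost. ``Sub-solution'' will mean
$0$-sub-solution for the new cost. Proposition \ref{pot} exhibits some, so
$a=\alpha[0]$, and these are precisely the critical sub-solutions of the
introduction.

\begin{df}\rm
A pair $(x,y)$ is \emph{tight} for a sub-solution $u$ if $u(y)-u(x)=c(x,y)$.
Otherwise $u$ is \emph{strict} at $(x,y)$. The Lax--Oleinik operators are
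$$T^-u(x)=\inf_{z\in X}\big(u(z)+c(z,x)\big),\qquad
T^+u(x)=\sup_{z\in X}\big(u(z)-c(x,z)\big).$$
A \emph{negative weak KAM solution} is a fixed point of $T^-$.
\end{df}

A finite or convergent countable convex combination of sub-solutions, with
positive weights, is a sub-solution. A pair which is tight for the combination
is tight for each term. The next lemma is proved in the appendix.

\begin{lm}\label{cont}
If $u$ is a sub-solution, then $T^+u\leqslant u\leqslant T^-u$, and $T^\pm u$
are continuous sub-solutions at bounded distance from $u$. If moreover $u$ is
continuous, the extrema defining $T^\pm u(x)$ are attained.
\end{lm}

\begin{df}\rm
Let $\varphi(x,y)$ be the infimum of the costs of all chains from $x$ to $y$,
and let $S(x,y)$ be the infimum over those with at least one step. We write
$\varphi_x=\varphi(x,\cdot)$ and $\varphi^x=-\varphi(\cdot,x)$.
\end{df}

Clearly $\varphi=S$ off the diagonal. As closed chains have non-negative cost,
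\begin{equation}\label{bounds}
\varphi(x,x)=0,\qquad
-c(y,x)\leqslant\varphi(x,y)\leqslant S(x,y)\leqslant c(x,y).
\end{equation}
Summing along chains, every sub-solution $u$ satisfies
\begin{equation}\label{dom}
u(y)-u(x)\leqslant\varphi(x,y)\leqslant S(x,y).
\end{equation}
Borrowing Ma\~n\'e's word, call $(x,y)$ \emph{static} if
$c(x,y)+S(y,x)\leqslant0$. \emph{A static pair is tight for every sub-solution},
since \eqref{dom} gives $u(y)-u(x)\geqslant-S(y,x)\geqslant c(x,y)$.

\begin{pr}\label{pot}
The functions $\varphi_x$ and $\varphi^x$ are sub-solutions, and
$$T^-\varphi_x=S(x,\cdot),\qquad T^+\varphi^x=-S(\cdot,x).$$
In particular, $S(x,\cdot)$ and $-S(\cdot,x)$ are continuous sub-solutions.
\end{pr}

\begin{proof}
Splitting off the last step of a chain, or the first, gives
$$S(x,y)=\inf_z\big(\varphi(x,z)+c(z,y)\big),\qquad
S(y,x)=\inf_z\big(c(y,z)+\varphi(z,x)\big).$$
These are the two identities. Together with $\varphi\leqslant S$, they show that
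$\varphi_x$ and $\varphi^x$ are sub-solutions. Lemma \ref{cont} gives the last
assertion.
\end{proof}

This is enough for the first theorem.

\begin{proof}[Proof of Theorem \ref{strict}]
By Proposition \ref{pot},
$$g_z(x)=\tfrac12\big(S(z,x)-S(x,z)\big)$$
is a continuous sub-solution as a function of $x$, and is continuous as a
function of $z$. Fix $o\in X$ and a dense sequence $(z_n)_{n\geqslant1}$ in $X$,
which exists because closed balls are compact. Set
\begin{equation}\label{formula}
u_1(x)=\sum_{n\geqslant1}2^{-n}\big(g_{z_n}(x)-g_{z_n}(o)\big).
\end{equation}
Each bracket lies between $-c(x,o)$ and $c(o,x)$. So the series converges
locally uniformly, and $u_1$ is a continuous sub-solution.

Let $(x,y)$ be tight for $u_1$. It is tight for every $g_{z_n}$, hence, by
density, for every $g_z$. Take $z=x$. Since $g_x(x)=0$,
$$2c(x,y)=S(x,y)-S(y,x)\leqslant c(x,y)-S(y,x).$$
Thus $(x,y)$ is static, and no sub-solution is strict there.
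\end{proof}

\begin{rem}\rm
The functions $S(z,\cdot)$ alone would not do. On $X=\{0,1\}$ with $c(x,y)=x$
they are constant, so $(0,1)$ is tight for all of them, while the sub-solution
$x\mapsto-x$ is strict at $(0,1)$.
\end{rem}

We now recall the Aubry sets of \cite{BB,Z12}.

\begin{df}\rm
A sequence $(x_n)_{n\in\mathbb Z}$ is \emph{calibrated} by a sub-solution $u$ if
all the pairs $(x_n,x_{n+1})$ are tight for $u$. Let $\A_u$ be the set of
points, and $\widehat\A_u$ the set of consecutive pairs, of such sequences. The
\emph{projected Aubry set} is $\A=\bigcap_u\A_u$, where $u$ ranges over all
sub-solutions. Let $\widehat\A$ be the set of consecutive pairs of sequences
calibrated by all sub-solutions.
\end{df}

Here is the refinement announced in the introduction; it is not used in
Section~\ref{s2}. The idea of mixing $T^-$ and $T^+$, and observation (a) below,
come from \cite{Z12}. A contraction takes the place of the series of iterates
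and of the diagonal extraction used there.

\begin{Th}\label{rel}
Every sub-solution $u$ agrees on $\A_u$ with a continuous sub-solution $v$ which
is strict off $\widehat\A_u$. Moreover, $u_1$ is strict off $\widehat\A$.
\end{Th}

\begin{proof}
We make two observations on a sub-solution $w$.

(a) We have $T^-w(y)\leqslant w(x)+c(x,y)\leqslant T^-w(x)+c(x,y)$. So if
$(x,y)$ is tight for $T^-w$, then $T^-w(x)=w(x)$. Symmetrically, if it is tight
for $T^+w$, then $T^+w(y)=w(y)$.

(b) If $w=u$ on $\A_u$, then $T^\pm w=u$ on $\A_u$. Indeed, a sequence
calibrated by $u$ lies in $\A_u$, so it is calibrated by $w$. The tight pairs
$(x_{n-1},x_n)$ and $(x_n,x_{n+1})$ then force $T^-w(x_n)=w(x_n)=T^+w(x_n)$.

Consider the continuous sub-solutions which are at bounded distance from $u$ and
equal to $u$ on $\A_u$. They form a convex set, complete for the uniform
distance. By Lemma \ref{cont} and (b), this set contains $T^-u$ and is preserved
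by $T^\pm$. As $T^\pm$ are $1$-Lipschitz for the uniform distance, the
contraction principle gives $v$ in this set with
$$v=\tfrac13\big(T^-u+T^-v+T^+v\big).$$

Let $(x,y)$ be tight for $v$, hence for the three terms on the right. By (a),
$T^-v(x)=v(x)$ and $T^+v(y)=v(y)$. These extrema are attained, which gives pairs
$(x',x)$ and $(y,y')$ tight for $v$. Repeating, we extend $(x,y)$ to a sequence
calibrated by $v$, hence by $T^-u$. By (a), $T^-u=u$ at all its points, so $u$
calibrates it. Thus $(x,y)\in\widehat\A_u$.

Finally, take $u=u_1$. By Theorem \ref{strict}, a pair tight for $u_1$ is tight
for $v$. It therefore lies on a sequence calibrated by $u_1$ and, by the same
theorem, by every sub-solution.
\end{proof}

\section{From Ma\~n\'e's potential to the Aubry set}\label{s2}

The potentials $\varphi$ and $S$ can differ only on the diagonal. We first check
that they agree there exactly on the projected Aubry set.

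\begin{pr}\label{aubry}
A point $x$ belongs to $\A$ if and only if $S(x,x)=0$.
\end{pr}

\begin{proof}
If $x\in\A$, some pair $(z,x)$ is tight for $\varphi_x$, so
$$0=\varphi(x,z)+c(z,x)\geqslant S(x,x)\geqslant0.$$

Conversely, let $S(x,x)=0$. Then $\varphi_x=S(x,\cdot)$ and
$\varphi^x=-S(\cdot,x)$ are continuous. The extrema $T^-\varphi_x(x)=0$ and
$T^+\varphi^x(x)=0$ are therefore attained, at points $x_{-1}$ and $x_1$:
$$S(x,x_{-1})+c(x_{-1},x)=0,\qquad c(x,x_1)+S(x_1,x)=0.$$
So $(x_{-1},x)$ and $(x,x_1)$ are static. Both ends of a static pair $(p,q)$
satisfy $S(p,p)=S(q,q)=0$, because concatenating chains bounds these two
non-negative numbers by $c(p,q)+S(q,p)$. We may thus continue backwards from
$x_{-1}$ and forwards from $x_1$. This produces a bi-infinite sequence through
$x$ whose consecutive pairs are static, and every sub-solution calibrates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mane}]
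Points (1) and (2) follow from \eqref{bounds} and \eqref{dom}, and (3) is part
of Proposition \ref{pot}. The function $\varphi_x$ and the continuous function
$T^-\varphi_x=S(x,\cdot)$ coincide off $x$, and their values at $x$ are $0$ and
$S(x,x)$. Hence $T^-\varphi_x=\varphi_x$ exactly when $S(x,x)=0$. If $x$ is not
isolated, this is also exactly when $\varphi_x$ is continuous at $x$. This
proves (5), and Proposition \ref{aubry} gives (4).
\end{proof}

By (1)--(3), $\varphi(x,y)$ is the maximum of $u(y)-u(x)$ over all
sub-solutions, so $\varphi$ is the potential defined in \cite{Z12}. The other
description of $\A$ given there follows at once.

\begin{co}
A non-isolated point $x$ lies in $\A$ if and only if every sub-solution is
continuous at $x$.
\end{co}

\begin{proof}
If $x\in\A$, both bounds in $-S(y,x)\leqslant u(y)-u(x)\leqslant S(x,y)$ tend to
$0$ as $y\to x$. If $x\notin\A$, then $\varphi_x$ is discontinuous at $x$.
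\end{proof}

\appendix
\section{Appendix: Continuity of Lax--Oleinik images}

What follows is the usual a priori compactness argument (compare \cite{FM} and
the appendix of \cite{Z12}), reduced to the part we need.

\begin{proof}[Proof of Lemma \ref{cont}]
It suffices to treat $T^-$: for $T^+$, apply the result to $-u$ and the cost
$(x,y)\mapsto c(y,x)$. Enlarging $K$, assume $K>0$. Put $M=A(2K)$ and $k=MB/K$.
Then $0\leqslant c(y,y)\leqslant M$, so $u\leqslant T^-u\leqslant u+M$. The
function $T^-u$ is a sub-solution, because
$T^-u(y)\leqslant u(x)+c(x,y)\leqslant T^-u(x)+c(x,y)$.

Join $z$ to $y$ by a chain with steps of length at most $K$ and total length at
most $B\dist(z,y)$. Keep $z$, then keep a point whenever the length travelled
since the last kept point is at least $K$, and finally keep $y$. The new chain
has at most $1+B\dist(z,y)/K$ steps, each of length at most $2K$. Hence
$u(y)-u(z)\leqslant M+k\dist(z,y)$, and super-linearity gives
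$$u(z)+c(z,y)\geqslant u(y)+\dist(z,y)-M-C(k+1).$$
The right-hand side exceeds $u(y)+c(y,y)$ when $\dist(z,y)>R:=2M+|C(k+1)|$.

So, for $y$ in a ball of radius $r$, the infimum defining $T^-u(y)$ may be taken
over the concentric closed ball $D$ of radius $r+R$. As $D$ is compact, the
infimum is attained when $u$ is continuous. For any sub-solution $u$, and $y,y'$
in the smaller ball,
$$|T^-u(y)-T^-u(y')|\leqslant\max_{z\in D}|c(z,y)-c(z,y')|.$$
Since $c$ is uniformly continuous on $D^2$, the function $T^-u$ is continuous.
\end{proof}

\end{document}
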